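\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\title{\textbf{Affine parts of abelian varieties as complete
intersections of least degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Suppose that the general common level set of polynomials
$F_1,\ldots,F_k$ on $\C^N$ is an affine part of an abelian variety of
dimension $g$. We prove that $\sum(\deg F_i-1)\geq 2g$, which is sharp
for all $g$ and all $N\geq 2g$. For Lesfari's system in five unknowns we
replace the three quartic invariants by one quadric and two cubics, and
prove that no polynomial change of variables or of invariants lowers
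the total degree further. For abelian surfaces we find the least degree
in every number of unknowns; in three unknowns it is reached by an
explicit sextic.
\end{abstract}

\section{Introduction}

A polynomial hamiltonian system on $\C^N$ is algebraically completely
integrable when the general level set of its invariants
$F=(F_1,\ldots,F_k)$ is an affine part, that is an affine dense open
subset, of an abelian variety on which the flows are linear. Such a
system presents a whole family of abelian varieties by affine complete
intersections. We ask how low the degrees of the equations can be, and
measure them by the \emph{excess}
$$e(F)=\sum_{i=1}^k(\deg F_i-1).$$
This number does not change when an extra unknown is adjoined as a
linear invariant, so it can be used to compare systems in different
numbers of unknowns.

Many examples are known. Lesfari \cite{Le} obtains affine parts $B$ of
genus two jacobians from three quartics in $\C^5$, with excess $9$. The
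abelian surfaces studied by Adler and van Moerbeke \cite{AM} and by
Barth \cite{Ba} are cut out by four quadrics in $\C^6$, with excess $4$.
The Jacobi--Mumford construction \cite{Mu} and its even version
\cite{Va,FV} describe hyperelliptic jacobians of any genus by quadrics;
see \cite{AMV} for further systems. The lower bounds we know of concern
surfaces or hypersurfaces. Nakamura and Umezu \cite{NU} proved that no
normal quintic in $\PP^3$ is birational to an abelian surface. Voisin
\cite{Vo} proved that rationally equivalent effective zero-cycles of
degree $d$ on an abelian variety move in at most $d-1$ dimensions.
Applied to sections by lines, this gives $d\geq 2g+1$ for a hypersurface
of degree $d$ birational to an abelian variety of dimension $g$. For
several equations, linear sections control the product of the degrees
and not their sum.

Our main result, Proposition 3.1, is the sharp bound in every dimension
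and codimension. \emph{If the general level set of $F$ is an affine part
of an abelian variety of dimension $g$, then}
\begin{equation}\label{main}
e(F)\geq 2g .
\end{equation}
In particular a system with quadratic invariants needs at least $2g$ of
them and at least $3g$ unknowns. We assume no Poisson structure, no
homogeneity and nothing about the singularities at infinity. The bound
remains true for level sets that only dominate an abelian variety. It
also holds for any connected commutative algebraic group, with $2g$
replaced by the number of independent periods. The proof rests on the
fact that a general line of $\C^N$ cannot be moved while the
restrictions of the invariants to it stay fixed. This is a form of the
Lang--N\'eron rigidity of sections of abelian schemes without fixed part
\cite{LN}. Abelian schemes have been restricted to lines and conics, for
a different purpose, by Graber and Starr \cite{GS}.

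In Section 2 we bring Lesfari's invariants to degrees $3,3,2$, write $B$
as an intersection of four quadrics, and check on the classical examples
that (\ref{main}) is sharp. Section 3 proves (\ref{main}). In Section 4
we show that the excess $5$ found for Lesfari's system is its exact
minimum over all polynomial coordinates on $\C^5$ and all choices of
invariants. Section 5 settles the case of surfaces: the least excess is
$4$ for $N\geq4$ and $5$ for $N=3$, where one sextic suffices.

\section{A quadric and two cubics for the five-dimensional system}

The system of \cite{Le} depends on a constant $a$ and reads
\begin{equation}\label{sys}
\begin{aligned}
\dot z_1&=2z_4,\qquad \dot z_2=z_3,\qquad
\dot z_3=-4az_2-6z_1z_2-16z_2^3,\\
\dot z_4&=-az_1-z_1^2-8z_1z_2^2+z_5,\\
\dot z_5&=-8z_2^2z_4-2az_4-2z_1z_4+4z_1z_2z_3 .
\end{aligned}
\end{equation}
Its invariants are
\begin{equation}\label{inv}
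\begin{aligned}
F_1&=\tfrac12z_5+2z_1z_2^2+\tfrac12z_3^2+\tfrac12az_1+2az_2^2
     +\tfrac14z_1^2+4z_2^4,\\
F_2&=az_1z_2+z_1^2z_2+4z_1z_2^3-z_2z_5+z_3z_4,\\
F_3&=z_1z_5-2z_1^2z_2^2-z_4^2,
\end{aligned}
\end{equation}
and $B\subset\C^5$ is the level set $F_1=c_1$, $F_2=c_2$, $F_3=c_3$.

\begin{Prop}
There are polynomial coordinates on $\C^5$ in which $F_1,F_2,F_3$ have
degrees $3,3,2$. For all values of the constants, $B$ is isomorphic to
an intersection of four quadrics in $\C^6$.
\end{Prop}
\emph{Proof}. Let $\kappa^2=-2$ and put
\begin{gather*}
p=-2z_2,\qquad q=-z_1,\qquad v_1=\kappa z_3+q-p^2,\\
v_0=\kappa z_4-pq,\qquad w_0=-2z_5-2p^2q+2\kappa pz_4 .
\end{gather*}
This substitution is triangular, so it has a polynomial inverse. In
each line below, the first equality is (\ref{inv}) and the second
follows by expanding $v_1,v_0,w_0$:
\begin{align*}
-4F_1&=-2z_5-2z_3^2+2a(q-p^2)-(q-p^2)^2\\
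     &=w_0+v_1^2-2pv_0+2(q-p^2)(a-v_1),\\
-4F_2&=-2pz_5-4z_3z_4-2pq(a+p^2-q)\\
     &=pw_0+2v_0(v_1-q)-2pq(a-v_1),\\
2F_3&=-2qz_5-2z_4^2-p^2q^2=v_0^2+qw_0 .
\end{align*}
This proves the first assertion. Now set $w_1=-2v_0-2p(a-v_1)$ and
$$u=x^2+px+q,\qquad v=x^3+v_1x+v_0,\qquad w=2(a-v_1)x^2+w_1x+w_0.$$
The three formulas and the definition of $w_1$ are together equivalent
to the identity
\begin{equation}\label{lax}
v^2+uw=x^6+2ax^4-4F_1x^2-4F_2x+2F_3 .
\end{equation}
If $w_1$ is regarded as a sixth unknown, the coefficients of
$x^3,x^2,x,1$ on the left are quadrics. Equating them to
$0,-4c_1,-4c_2,2c_3$ defines $B$. \hfill$\square$

\medskip
Identity (\ref{lax}) places (\ref{sys}) inside the even Mumford system,
written in a gauge that keeps the degrees low. The same gauge works in
any genus. The next statement is only a rewriting of known examples; we
need it for sharpness.

\begin{Prop}
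The jacobian of every hyperelliptic curve of genus $g$ has an affine
part that is a level set of $2g$ quadrics on $\C^{3g}$, whose general
level set is also an affine part of such a jacobian. Moreover, equality
occurs in (\ref{main}) for every $N\geq 2g$.
\end{Prop}
\emph{Proof}. Take the $3g$ unknowns $u_j,v_j,w_j$, $0\leq j<g$, and put
\begin{gather*}
u=x^g+\sum u_jx^j,\qquad v=x^{g+1}+\sum v_jx^j,\\
w=2(a-v_{g-1})x^g+\sum w_jx^j .
\end{gather*}
Then $v^2+uw=x^{2g+2}+2ax^{2g}+\sum_{j<2g}Q_jx^j$ with $2g$ quadrics
$Q_j$. Every hyperelliptic curve has an equation $y^2=f(x)$ with $f$
squarefree and of this shape, for some $a$. Let $h=x-u_{g-1}$. The
substitution
$$\tilde v=v-hu,\qquad \tilde w=w+2hv-h^2u$$
identifies the level set $v^2+uw=f$ with the variety of triples
satisfying $\tilde v^2+u\tilde w=f$, where $u$ and $\tilde w$ are monic
of degrees $g$ and $g+2$, and $\deg\tilde v<g$. Its inverse is
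$v=\tilde v+hu$, $w=(f-v^2)/u$. By \cite[Proposition 3.1]{FV} (see also
\cite[\S3.2]{IY}), that variety is the jacobian with two translates of
the theta divisor removed.

For $0\leq j\leq g$, take $j$ copies of the cubic $y^2-x^3$ and $g-j$
copies of the two quadrics just obtained in genus one, all in separate
variables. The general level set is an affine part of a product of $g$
elliptic curves, the excess is $2g$, and $N=3g-j$. Larger $N$ are
reached by adjoining linear invariants. \hfill$\square$

\section{Lines in phase space and the degrees of the invariants}

In this section $F:\C^N\to\C^k$ is any dominant polynomial map,
$d_i=\deg F_i$ and $n=N-k>0$. We use three classical facts.
\begin{itemize}
\item[(A)] If $M$ is the complement of a hypersurface in $\C^N$ and $l$
is a general line, then $\pi_1(l\cap M)\to\pi_1(M)$ is onto (Zariski;
see \cite[Chapter 4]{Di}).
\item[(B)] If $\pi:\mathcal Y\to V$ is a smooth projective morphism of
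smooth connected varieties and $P$ is a smooth compactification of
$\mathcal Y$, then every monodromy invariant class in the rational
cohomology of a fibre comes from $P$ \cite[4.1.1]{De}.
\item[(C)] Call a regular $1$-form on a smooth variety
\emph{logarithmic} if it has at most logarithmic poles on a smooth
compactification with normal crossing boundary. Such forms are closed,
pull back to logarithmic forms under morphisms, and vanish if all their
periods vanish \cite[\S3.2]{De}. Invariant forms on a semi-abelian
variety are logarithmic \cite{Ii}.
\end{itemize}

Choose a smooth projective variety $P\supset\C^N$, with simple normal
crossing boundary $E$, on which $F$ extends to a morphism
$\overline F:P\to\PP^k$. Let $U\subset\C^k$ be the complement of a
hypersurface, so small that $\overline F$ and its restrictions to the
strata of $E$ are smooth over $U$. Consider the Stein factorization
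$$\overline F^{-1}(U)\stackrel{\pi}{\longrightarrow}V\longrightarrow U,$$
in which the second map is finite and \'etale. Put $M=F^{-1}(U)$,
$Y_\beta=\pi^{-1}(\beta)$ and $X_\beta=Y_\beta\setminus E$. The
$X_\beta$ are the connected components of the level sets over $U$. They
are smooth, and the pairs $(Y_\beta,X_\beta)$ form a topologically
locally trivial family over $V$. After shrinking $U$, the spaces
$$H^0(Y_\beta,\Omega^1)\subset H^0(Y_\beta,\Omega^1(\log E))$$
are the fibres of two vector bundles on $V$. At a point $z\in X_\beta$
their values span two subspaces of $T_z^*X_\beta$. Let $g$ and
$\overline g$ be the maximal dimensions of these subspaces for $z\in M$.
Both maxima are attained on a dense Zariski open set $M^\circ\subset M$.
In other words, $g$ and $\overline g$ are the Albanese dimension and the
logarithmic Albanese dimension of a general $X_\beta$.

By (A) there is a parametrized line $\ell:\C\to\C^N$ that meets
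$M^\circ$ and for which $\pi_1(T)\to\pi_1(M)$ is onto, where
$T=\ell^{-1}(M)$. We fix it and put $T^\circ=\ell^{-1}(M^\circ)$. Both
$T$ and $T^\circ$ have finite complement in $\C$.

\begin{Lem}
Let $S$ be an irreducible subvariety of a finite dimensional space of
polynomial maps $\C\to\C^N$. Assume that $\ell\in S$ and that
$F\circ\sigma=F\circ\ell$ for all $\sigma\in S$. Let $Z_t$ be the
closure of $\{\sigma(t):\sigma\in S\}$.
\begin{itemize}
\item[(i)] For every $t\in T^\circ$, $\dim Z_t\leq n-g$.
\item[(ii)] If $Z_{t_0}$ is a point for one $t_0\in T^\circ$, then
$\dim Z_t\leq n-\overline g$ for every $t\in T^\circ$.
\end{itemize}
\end{Lem}
\emph{Proof}. Since $P$ is rational, $H^1(P,\Q)=0$. By (B), the group
$\pi_1(V)$ fixes no nonzero vector of $H^1(Y_\beta,\Q)$. An ample class
on $P$ gives an invariant nondegenerate pairing on this space, so the
same is true of $H_1(Y_\beta,\Q)$. The bundle $M\to V$ has connected
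fibres. Hence the map $t\mapsto\beta(t)=\pi(\ell(t))$ induces a
surjection $\pi_1(T)\to\pi_1(V)$. It follows that the local system
$H_1(Y_{\beta(t)},\Q)$ on $T$ has no nonzero global section.

For $t\in T$ the set $Z_t$ is connected, lies in one level set and
contains $\ell(t)$, so $Z_t\subset X_{\beta(t)}$. Let $S'$ be the smooth
locus of $S$ and consider
$$h_t:S'\longrightarrow X_{\beta(t)},\qquad \sigma\longmapsto\sigma(t).$$
Its image is dense in $Z_t$. If $\lambda$ is a $1$-cycle on $S'$, the
cycle $h_t(\lambda)$ depends continuously on $t\in T$. Its class is
therefore a global section $s_\lambda$ of the local system
$H_1(X_{\beta(t)},\Q)$ on $T$.

The image of $s_\lambda$ in $H_1(Y_{\beta(t)},\Q)$ is zero by the first
paragraph. So for each holomorphic $1$-form $\omega$ on $Y_{\beta(t)}$,
all periods of $h_t^*\omega$ vanish, and $h_t^*\omega=0$ by (C). Let
$t\in T^\circ$. Then $Z_t$ meets $M^\circ$. At a general point of $S'$
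the map $h_t$ therefore takes its value in $M^\circ$, and its
differential has rank $\dim Z_t$. The image of the differential is
annihilated by $g$ independent covectors. This proves (i).

Under the hypothesis of (ii), every $s_\lambda$ vanishes at $t_0$, hence
on all of the connected set $T$. The argument just given now applies to
every logarithmic form on $X_{\beta(t)}$. It provides $\overline g$
independent covectors, and (ii) follows. \hfill$\square$

\medskip
A connected commutative algebraic group is analytically $\C^m/\Lambda$
with $\Lambda$ discrete. We call the rank of $\Lambda$ its number of
periods. For an abelian variety this is twice the dimension.

\begin{Prop}
Every dominant polynomial map $F$ satisfies
\begin{equation}\label{bound}
e(F)\geq g+\overline g\geq 2g .
\end{equation}
Suppose in particular that, for a Zariski dense set of constants, some
component of the level set has a dominant morphism to a connected
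commutative algebraic group with $\nu$ periods. Then $e(F)\geq\nu$. Thus
(\ref{main}) holds.
\end{Prop}
\emph{Proof}. The polynomial maps $\sigma:\C\to\C^N$ of degree at most
one form a space of dimension $2N$. Since $F_i\circ\sigma$ has degree at
most $d_i$, the condition $F\circ\sigma=F\circ\ell$ amounts to
$\sum(d_i+1)$ equations. Let $S$ be an irreducible component through
$\ell$ of their solution set. Then
$$\dim S\geq 2N-\sum(d_i+1)=2n-e(F).$$
Take distinct $t_0,t_1\in T^\circ$, and let $S_1$ be an irreducible
component through $\ell$ of $\{\sigma\in S:\sigma(t_0)=\ell(t_0)\}$. By
part (i) of the lemma and the theorem on fibre dimensions,
$$\dim S_1\geq\dim S-(n-g).$$
A map of degree at most one is determined by its values at $t_0$ and
$t_1$, so evaluation at $t_1$ is injective on $S_1$. Part (ii), applied
to $S_1$, gives $\dim S_1\leq n-\overline g$. Altogether
$$2n-e(F)\leq(n-g)+(n-\overline g),$$
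which is (\ref{bound}).

Under the second hypothesis some $X_\beta$ dominates a group $G$ with
$\nu$ periods. By Chevalley's theorem, the quotient $G'$ of $G$ by its
maximal unipotent subgroup is an extension of an abelian variety $A$ by
a torus $(\C^*)^r$, and $\nu=2\dim A+r$. The map $X_\beta\to A$ extends
to $Y_\beta$, and pulling back the $1$-forms of $A$ gives
$g\geq\dim A$. Pulling back the invariant forms of $G'$ gives
$\overline g\geq\dim A+r$, by (C). Hence $e(F)\geq\nu$. \hfill$\square$

\begin{Rem}
The bound $e(F)\geq\nu$ is attained for all values of $\dim A$ and $r$.
It suffices to adjoin $r$ quadrics $xy$, in new variables, to the
examples of Proposition 2.2.
\end{Rem}

\begin{Rem}
Suppose that the general level set is an affine part of an abelian
variety, so that $g=n$. Give the unknowns arbitrary positive integer
weights $\mu_1,\ldots,\mu_N$, and let $D_i$ be the weighted degree of
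$F_i$. Then
$$\sum D_i\geq\sum\mu_j+g .$$
Indeed, consider the maps $\sigma$ with $\deg\sigma_j\leq\mu_j$. The
condition $F\circ\sigma=F\circ\ell$ consists of $\sum(D_i+1)$ equations
in $\sum(\mu_j+1)$ unknowns, and $\ell$ is an isolated solution by
Lemma 3.1(i).
\end{Rem}

\section{Puiseux expansions and the least degree of the
five-dimensional system}

We return to (\ref{sys}). Proposition 3.1 shows that its invariants have
total degree at least $7$ in any coordinates, and Proposition 2.1 gives
$8$. Other systems in five unknowns do reach $7$, by Proposition 2.2, so
a finer argument is needed. We use degrees of differential forms, a tool
from the theory of polynomial automorphisms \cite{SU,Ku}.

Let $y_1,\ldots,y_5$ be arbitrary polynomial coordinates on $\C^5$, and
let $K$ be an algebraic closure of $\C(y_2/y_1,\ldots,y_5/y_1)$. The
Puiseux series in descending powers of $y_1$ with coefficients in $K$
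form an algebraically closed field. Let $\mathcal K$ be the algebraic
closure of $\C(y)$ inside it. For $h\in\mathcal K$, let $\delta(h)$ be
the largest exponent of $y_1$ in $h$. On polynomials, $\delta$ is the
total degree in $y$. For a $j$-form $\omega=\sum\omega_I\,dy_I$ over
$\mathcal K$, put $\delta(\omega)=j+\max\delta(\omega_I)$. Then
\begin{equation}\label{rules}
\delta(\omega\wedge\omega')\leq\delta(\omega)+\delta(\omega'),\qquad
\delta(dh)\leq\delta(h).
\end{equation}
The second inequality holds because each $y_1\,\partial/\partial y_j$
preserves $K$ and acts term by term.

Write $C_2=-4F_1$, $C_1=-4F_2$, $C_0=2F_3$, and
\begin{gather*}
f(x)=x^6+2ax^4+C_2x^2+C_1x+C_0,\\
dC=dC_2\wedge dC_1\wedge dC_0,\qquad m=\delta(dC).
\end{gather*}
The number $m$ is an integer. Let $r_1,\ldots,r_6\in\mathcal K$ be the
roots of $f$. They are distinct because the $C_i$ are algebraically
independent. Let $x_1,x_2\in\mathcal K$ be the roots of $u=x^2+px+q$.
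For $h\in\mathcal K$, let $R(h)$ be the sum of the four largest of the
six numbers $\delta(h-r_j)$.

\begin{Lem}
We have
$\displaystyle m-5\geq\tfrac12\bigl(R(x_1)+R(x_2)\bigr)-\delta(x_1-x_2)$.
\end{Lem}
\emph{Proof}. Since $v=(x-p)u+\kappa(z_3x+z_4)$, identity (\ref{lax})
shows that the nonzero elements $\eta_i=\kappa(z_3x_i+z_4)$ satisfy
$\eta_i^2=f(x_i)$. The functions $p,q,z_3,z_4,C_2$ are polynomial
coordinates, so the product of their differentials is a nonzero constant
times $dy=dy_1\wedge\cdots\wedge dy_5$. Up to nonzero constant factors,
\begin{align*}
dp\wedge dq&=(x_1-x_2)\,dx_1\wedge dx_2,\\
d\eta_1\wedge d\eta_2&\equiv(x_1-x_2)\,dz_3\wedge dz_4
   &&\text{modulo } dx_1,dx_2,\\
\eta_1\eta_2\,d\eta_1\wedge d\eta_2&\equiv(x_1-x_2)\,dC_1\wedge dC_0
   &&\text{modulo } dx_1,dx_2,dC_2 .
\end{align*}
Hence
$$dy=\mathrm{const}\cdot\frac{x_1-x_2}{\eta_1\eta_2}\,
dx_1\wedge dx_2\wedge dC .$$
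Each $r_j$ is algebraic over $\C(C_0,C_1,C_2)$, so $dr_j\wedge dC=0$. We
may therefore replace $dx_i$ by $d(x_i-r_j)$, choosing for each $i$ the
index $j$ that makes $\delta(x_i-r_j)$ smallest. If
$\delta_1\leq\cdots\leq\delta_6$ are the six numbers $\delta(x_i-r_j)$,
then (\ref{rules}) gives
$$\delta\Bigl(\frac{d(x_i-r_j)}{\eta_i}\Bigr)\leq
\delta_1-\tfrac12(\delta_1+\cdots+\delta_6)\leq-\tfrac12R(x_i).$$
Since $\delta(dy)=5$, the lemma follows. \hfill$\square$

\begin{Prop}
Let $G_1,G_2,G_3$ be algebraically independent polynomials that are
constant on the general surface $B$. In any polynomial coordinates on
$\C^5$,
$$\deg G_1+\deg G_2+\deg G_3\geq 8 .$$
The coordinates of Proposition 2.1 are therefore optimal.
\end{Prop}
\emph{Proof}. The map $F:\C^5\to\C^3$ is onto. Indeed, given values of
the $C_i$, choose $p,q$ with $x_1\neq x_2$, then $z_3,z_4$ with
$\eta_i^2=f(x_i)$, then $z_5$ to match $C_2$; the values of $C_1,C_0$
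are then the prescribed ones by (\ref{lax}). Each $G_i$ is a rational
function of $F$, and by surjectivity a polynomial in $F$. So
$dG_1\wedge dG_2\wedge dG_3$ is a nonzero polynomial multiple of $dC$,
and $\sum\deg G_i\geq m$ by (\ref{rules}). It remains to show that
$m\geq8$.

Let $\alpha=\max\delta(r_j)$. Then
\begin{equation}\label{coef}
\delta(C_2)\leq4\alpha,\qquad\delta(C_1)\leq5\alpha,\qquad
\delta(C_0)\leq6\alpha,
\end{equation}
so $\alpha>0$. Let $\bar r_j\in K$ be the coefficient of $y_1^\alpha$ in
$r_j$. Then
$$\bar f(X)=\prod(X-\bar r_j)=X^6+\gamma_2X^2+\gamma_1X+\gamma_0
\neq X^6,$$
where $\gamma_i$ is the coefficient of $y_1^{(6-i)\alpha}$ in $C_i$.
Thus $0$ is at most a double root of $\bar f$. Since
$\bar f'''=120X^3$, any other root is at most triple. Two triple roots
would be opposite and would produce a term in $X^4$. This leaves two
cases.

\emph{Case 1: $\bar f$ has no triple root.} Here
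$R(h)=4\max(\alpha,\delta(h))$ for every $h$. Indeed, if
$\delta(h)>\alpha$, all six numbers $\delta(h-r_j)$ equal $\delta(h)$.
Otherwise they are at most $\alpha$, and at most two of them are
smaller. Arrange that $\delta(x_1)\geq\delta(x_2)$. Since $x_1+x_2=-p$
is a nonconstant polynomial, $\delta(x_1)\geq1$. The lemma gives
\begin{equation}\label{one}
m-5\geq\delta(x_1)+2\max(\alpha,\delta(x_2))>1 ,
\end{equation}
so $m\geq7$. Suppose that $m=7$. Then $\alpha\leq\frac12$. The
$\delta(C_i)$ are integers, so (\ref{rules}) and (\ref{coef}) give
$$7\leq\delta(C_2)+\delta(C_1)+\delta(C_0)\leq2+2+3 .$$
Hence these three degrees are $2,2,3$, and $\alpha=\frac12$. Now
(\ref{one}) forces $\delta(x_1)=1$ and $\delta(x_2)\leq\frac12$. But
$\delta(x_2)=\delta(q)-1$ is an integer, so $\delta(x_2)\leq0$. It
follows that $\delta(f(x_1))=6$ and $\delta(f(x_2))=3$. The polynomial
$$f(x_1)f(x_2)=(\eta_1\eta_2)^2=4\,(qz_3^2-pz_3z_4+z_4^2)^2$$
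would then have degree $9$, which is impossible for a square. So
$m\geq8$.

\emph{Case 2: $\bar r_1=\bar r_2=\bar r_3=\xi\neq0$.} From
$\bar f''(\xi)=\bar f'(\xi)=0$ we get $\gamma_2=-15\xi^4$ and
$\gamma_1=24\xi^5$. Both are nonzero, so
$\alpha=\delta(C_1)-\delta(C_2)$ is an integer and $\alpha\geq1$. Put
$$\Delta=\prod_{i<j\leq3}(r_i-r_j),\qquad
\rho=\max_{i<j\leq3}\delta(r_i-r_j).$$
Differentiating $f(r_j)=0$ gives
$r_j^2\,dC_2+r_j\,dC_1+dC_0=-f'(r_j)\,dr_j$. We multiply these relations
for $j=1,2,3$ and divide by $\Delta$ to obtain
$$dC=\pm\,\Delta\prod_{i\leq3<j}(r_i-r_j)\;
dr_1\wedge d(r_2-r_1)\wedge d(r_3-r_1).$$
Consequently
\begin{equation}\label{two}
m\leq3\rho+9\alpha+(\alpha+2\rho)=10\alpha+5\rho .
\end{equation}
Let $\tau_i=\max_{j\leq3}\delta(x_i-r_j)$, and arrange that
$\tau_1\geq\tau_2$. Then $\tau_2\geq\rho$ and
$\delta(x_1-x_2)\leq\tau_1$. If $\tau_i<\alpha$, then
$\delta(x_i-r_j)=\alpha$ for $j>3$, and $R(x_i)=\tau_i+3\alpha$. If
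$\tau_i\geq\alpha$, then $R(x_i)=4\tau_i$ as in Case 1, because $\xi$ is
the only triple root. So $R(x_i)=\tau_i+3\max(\alpha,\tau_i)$ in both
situations. By the lemma and (\ref{two}),
$$m-5\geq\tfrac12\bigl(3\max(\alpha,\tau_1)-\tau_1+\rho+3\alpha\bigr)
\geq\frac{5\alpha+\rho}{2}\geq\frac{3\alpha}{2}+\frac m{10}.$$
Thus $9m\geq65$, and again $m\geq8$. \hfill$\square$

\section{Affine parts of abelian surfaces as level sets of one sextic}

For abelian surfaces, Propositions 2.2 and 3.1 give the least excess $4$
when $N\geq4$. There remains the case of a single polynomial on $\C^3$.
Our example uses the curves
$$\mathcal H_t:\quad y^2=x^5-5x^3+5x+t,\qquad t\neq\pm2,$$
whose jacobians are known to have real multiplication \cite{TTV}. Take
unknowns $p,v_1,s$ and define successively
\begin{gather}
q_\pm=\tfrac12\bigl(3p^2-5\pm\sqrt5\,(p^2-1)\bigr),\nonumber\\
q=q_++sv_1,\qquad v_0=\tfrac12\bigl(pv_1+s(q-q_-)\bigr),\label{chart}\\
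H(p,v_1,s)=v_0^2-qv_1^2-pq(p^2-2q-5).\nonumber
\end{gather}
Since $q$ has degree $2$ and $v_0$ has degree $3$, the polynomial $H$ is
a sextic.

\begin{Prop}
For every $t\neq\pm2$, the surface $H=t$ in $\C^3$ is an affine part of
the jacobian of $\mathcal H_t$. No polynomial on $\C^3$ of smaller
degree has affine parts of abelian surfaces as its general level sets.
Hence the least excess for abelian surfaces is $5$ if $N=3$ and $4$ if
$N\geq4$.
\end{Prop}
\emph{Proof}. By \cite[Chapter IIIa]{Mu}, the complement $J_t$ of the
theta divisor in the jacobian of $\mathcal H_t$ is the variety of all
$(p,q,v_1,v_0)$ such that
$$(v_1x+v_0)^2\equiv x^5-5x^3+5x+t\pmod{x^2+px+q}.$$
Comparing remainders gives the two equations
\begin{align*}
v_1(2v_0-pv_1)&=q^2-(3p^2-5)q+p^4-5p^2+5=(q-q_+)(q-q_-),\\
t&=v_0^2-qv_1^2-pq(p^2-2q-5).
\end{align*}
The substitution (\ref{chart}) satisfies the first identically, so it
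maps $\{H=t\}$ to $J_t$. If $v_1=0$ and $q=q_-$ at a point of $\C^3$,
then $p^2=1$, $q=-1$, $v_0=0$ and $H=-2p=\pm2$. For $t\neq\pm2$ the
image therefore lies in the open subset of $J_t$ where
$(v_1,q-q_-)\neq(0,0)$. On that subset
$$s=\frac{q-q_+}{v_1}=\frac{2v_0-pv_1}{q-q_-}$$
is a regular function, and it provides the inverse map.

Degrees at most $4$ are excluded by Proposition 3.1. For degree $5$ we
reduce to the theorem of \cite{NU} quoted in the introduction. Let an
abelian surface $A$ be mapped birationally onto a nondegenerate surface
$X\subset\PP^r$ of degree $d$, by a subsystem of $|L|$ without fixed
components. Let $m_i$ be the multiplicities of its base points,
infinitely near ones included. Let $\gamma$ be the geometric genus of a
general hyperplane section. Then
\begin{equation}\label{num}
L^2=2h^0(L)\geq2r+2,\qquad d=L^2-\sum m_i^2,\qquad
2\gamma-2=d+\sum m_i .
\end{equation}
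If $r=3$ and $d=5$, then $\sum m_i^2\geq3$ and $\sum m_i$ is odd. Hence
$\sum m_i\geq3$ and $\gamma\geq5$. A plane quintic has arithmetic genus
$6$, so either $X$ has isolated singularities or its singular curve is a
double line. In the first case $X$ is normal, contrary to \cite{NU}. In
the second case the planes through the line cut out a linear pencil of
residual cubics. The general one is smooth, because $X$ is not covered
by rational curves. We obtain a linear pencil of elliptic curves on $A$.
This is impossible, since $h^0(A,\mathcal O(\Gamma))=1$ for every
elliptic curve $\Gamma\subset A$. \hfill$\square$

\begin{Rem}
For surfaces, a classical argument shows that the excess $4$ cannot be
lowered even for one special level set. Let $X$ be a smooth affine
complete intersection of excess at most $3$, birational to an abelian
surface, with affine span $\C^r$. Then $X$ is a component of the zero
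set of $r-2$ of its equations restricted to $\C^r$. Its degree $d$ is
thus at most $4$, $6$ or $8$, according as $r=3$, $r=4$ or $r\geq5$. So
$d\leq2r-2$, and Castelnuovo's bound gives $2\gamma-2\leq d$. By
(\ref{num}) there are no base points and $d\geq2r+2$, a contradiction.
The four quadrics of Proposition 2.1 therefore have the least excess
among all presentations of a general $B$ as a complete intersection, in
any affine space.
\end{Rem}

\begin{Rem}
Proposition 3.1 concerns general level sets, which is the situation of
integrable systems. We do not know whether (\ref{main}) holds for a
single special complete intersection when $g\geq3$ and $k\geq2$. Nor do
we classify the cases of equality. The examples of Proposition 2.2 that
involve a cubic have an elliptic factor. Proposition 4.1 suggests asking
whether equality, for simple abelian varieties of dimension at least
two, forces all nonlinear invariants to be quadrics.
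\end{Rem}

\end{document}
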